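\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\cantor}{2^\gw}
\newcommand{\baire}{\gw^\gw}
\newcommand{\rs}{\mathord{\restriction}}
\newcommand{\cat}{{}^\smallfrown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Layered ideals and saturated quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refute the conjecture that an analytic ideal with a countably saturated quotient is layered, by an ideal which is not layered on any positive set. For Borel ideals we prove the local form of the conjecture from a much weaker assumption: a Borel quotient adds no reals if and only if the ideal is locally layered.
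\end{abstract}

\section{Introduction}

Under the Continuum Hypothesis many quotients $\cP(\gw)/I$ by definable ideals are isomorphic to $\cP(\gw)/\fin$. By Parovi\v cenko's theorem, these are exactly the quotients which are countably saturated, that is, $\aleph_1$-saturated in the sense of model theory. Just and Krawczyk \cite{jk} showed that this includes all quotients by $F_\gs$ ideals. Farah \cite{farah} isolated the property of the ideal which their argument uses.

\begin{definition}
An ideal $I$ on a countable set $X$ is \emph{layered} if there is a monotone function $f:\cP(X)\to[0,\infty]$ such that $I=\{A:f(A)<\infty\}$, and $\sup\{f(B):B\subset A,\ B\in I\}=\infty$ for every $A\notin I$.
\end{definition}

Layered ideals have countably saturated quotients \cite[Lemma 6.7]{farah}. All analytic ideals previously known to have such quotients are layered, and De Bondt, Farah and Vignati \cite[Section 5]{dfv} state the following.

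\begin{conjecture}
\label{conjecture}
An analytic ideal $I$ is layered if and only if $\cP(\gw)/I$ is countably saturated.
\end{conjecture}

An elementary $F_{\gs\delta}$ counterexample appears in Example~\ref{branchexample}. That ideal is layered on densely many positive sets, and so it leaves the local form of the conjecture open. Call $I$ \emph{locally layered} if every positive set has a positive subset $A$ such that $I\rs A$ is layered, and \emph{nowhere layered} if there is no such positive set $A$ at all. The local form turns out to separate Borel ideals from analytic ones.

\begin{theorem}
\label{boreltheorem}
The following are equivalent for a Borel ideal $I$ on $\gw$:
\begin{enumerate}
\item forcing with $\cP(\gw)/I$ adds no new reals;
\item this forcing has a dense $\gs$-closed subset;
\item every positive set has a positive subset $A$ such that $\cP(A)/I$ is countably saturated;
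\item $I$ is locally layered.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{analytictheorem}
There is a nowhere layered analytic ideal whose quotient is countably saturated.
\end{theorem}

Both theorems are proved in ZFC. The first one says that layering is the only reason for which a Borel quotient can fail to add reals. It also shows that under CH every Borel quotient which adds no reals has a dense set of elements below which it is isomorphic to $\cP(\gw)/\fin$ as a Boolean algebra.

The closest earlier result is due to Campero-Arena, Guzm\'an, Hru\v s\'ak and Meza-Alc\'antara \cite[Theorem 2.9]{cghm}, who proved the equivalence of (1) and (2) from a large cardinal hypothesis. Theorem~\ref{boreltheorem} removes that hypothesis and adds the stronger conclusions (3) and (4). Hru\v s\'ak and Verner \cite{hv} showed that if an analytic quotient adds no reals, then its generic ultrafilter is forced to be a P-point exactly when the ideal is locally $F_\gs$. Farah and Shelah \cite{fs} proved that reduced products of metric structures over layered ideals are countably saturated. The last step in the proof of Theorem~\ref{boreltheorem} adapts the representation of Borel functions as limits along iterated Fr\'echet filters, due to Kat\v etov \cite{katetov} and developed by Debs and Saint Raymond \cite{dsr}.

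For set theoretic terminology see \cite{jech, kechris, moschovakis}. An ideal on a countable set contains all finite subsets and does not contain the whole set. Sets outside the ideal are \emph{positive}. We write $I\rs A$ for $I\cap\cP(A)$, and $Q_I$ for the poset of positive sets ordered by inclusion modulo $I$. The symbol $\subset$ allows equality. The space $\baire$ is ordered pointwise and families of sets are ordered by inclusion; the word \emph{monotone} refers to these orderings. A family of sets is \emph{hereditary} if it is closed under subsets.

\section{Layered ideals}

It is convenient to restrict the function in the definition to the ideal and round its values up to integers.

\begin{definition}
A \emph{layering} of an ideal $I$ is a monotone function $f:I\to\gw$ which is unbounded on $I\rs A$ for every positive set $A$.
\end{definition}

\noindent Thus an ideal is layered if and only if it has a layering. An ideal $I$ is nowhere layered if and only if for every positive set $A$ and every monotone function $f:I\rs A\to\gw$ there is a positive set $B\subset A$ such that $f$ is bounded on $I\rs B$.

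The next claim is essentially contained in \cite[Section 6]{farah}. We include the proof.

\begin{claim}
\label{saturationclaim}
Let $I$ be an analytic ideal. Then $(1)\to(2)\to(3)\leftrightarrow(4)$, where
\begin{enumerate}
\item $I$ is layered;
\item for every sequence $\langle A_n:n\in\gw\rangle$ of positive sets there are sets $B_n\in I\rs A_n$ whose union is positive;
\item $Q_I$ is $\gs$-closed;
\item the quotient algebra is countably saturated.
\end{enumerate}
\end{claim}

\begin{proof}
(1)$\to$(2). If $f$ is a layering, choose $B_n\in I\rs A_n$ with $f(B_n)\geq n$.

(2)$\to$(3). A decreasing sequence of conditions may be assumed to decrease under inclusion. The positive set $\bigcup_nB_n$ is then a lower bound.

(3)$\leftrightarrow$(4). The quotient is atomless, since a maximal ideal does not have the Baire property. It is a standard consequence of quantifier elimination that an atomless Boolean algebra is countably saturated if and only if, whenever $a_n\leq a_{n+1}<b_{n+1}\leq b_n$ for all $n$, some element lies strictly between all $a_n$ and all $b_n$. The case $a_n=0$ gives (3). Conversely, assume (3) and regard $a_n,b_n$ as sets. The set $c=\bigcup_n(a_n\cap b_0\cap\dots\cap b_n)$ lies between the two sequences modulo $I$. Let $d$ be a lower bound of the conditions $b_n\setminus a_n$, and split it into positive sets $d_0,d_1$. Then $(c\setminus d)\cup d_0$ lies strictly between the two sequences.
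\end{proof}

\begin{example}
\cite{farah} Every $F_\gs$ ideal is layered. Write it as an increasing union of compact hereditary families $K_n$, and let $f(X)$ be the least $n$ with $X\in K_n$. The ideal $\fin\times\fin$ is layered by the number of infinite vertical sections. None of its positive restrictions is $F_\gs$, so Theorem~\ref{boreltheorem} would be false with ``locally $F_\gs$'' in place of ``locally layered''.
\end{example}

\begin{example}
\label{branchexample}
For $x\in\cantor$ let $b_x=\{x\rs n:n\in\gw\}$, and let $D\subset\cantor$ be the set of sequences with infinitely many ones. The ideal $I$ on $2^{<\gw}$ generated by $\{b_x:x\in D\}$ is $F_{\gs\delta}$, its quotient is countably saturated, and it is not layered.
\end{example}

\begin{proof}
Let $J$ be the $F_\gs$ ideal generated by all branches. A set $X$ is in $I$ if and only if $X\in J$ and $X\cap b_y$ is finite for each of the countably many points $y\notin D$. So $I$ is $F_{\gs\delta}$.

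The $\gs$-closure is a special case of a result of Mathias on almost disjoint families \cite{mathias}, and it can be seen directly. Let $A_0\supset A_1\supset\dots$ be positive sets. If none of them is in $J$, choose by compactness finite sets $B_n\subset A_n$ which are not covered by $n$ branches. Their union is a lower bound. If some $A_m$ is in $J$, then only finitely many branches have infinite intersection with it. So there is a single point $y\notin D$ such that all sets $A_n\cap b_y$ are infinite, and an infinite pseudointersection of these sets is a lower bound.

Now let $f:I\to\gw$ be monotone. By the Baire category theorem there is a number $k$ such that $\{x\in D:f(b_x)\leq k\}$ is dense in some nonempty open set. Choose $y\notin D$ in that open set. The set $b_y$ is positive and $I\rs b_y$ consists of its finite subsets. Each of them is contained in a branch $b_x$ with $x\in D$ and $f(b_x)\leq k$. So $f$ is not a layering.
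\end{proof}

\section{Proof of Theorem~\ref{boreltheorem}}

The implication (4)$\to$(3) follows from Claim~\ref{saturationclaim}. If (3) holds, then the conditions below which $Q_I$ is $\gs$-closed form an open dense $\gs$-closed set, so (2) holds. The implication (2)$\to$(1) is standard. The remaining implication comes from the following.

\begin{proposition}
\label{hardproposition}
Let $I$ be a nowhere layered analytic ideal on $\gw$ such that $Q_I$ adds no reals. Then every Borel subset of $\cantor$ is a continuous preimage of $\cP(\gw)\setminus I$. In particular, $I$ is not Borel.
\end{proposition}

\noindent Indeed, if a Borel ideal satisfies (1) and fails (4), then its restriction to some positive set contradicts the proposition.

Fix an ideal $I$ as in the proposition. We will use the following familiar observation. If $x,x_n\in\baire$ and $x_n\rs n=x\rs n$ for all $n$, then the functions $x_n$ have a common upper bound in $\baire$. Its first consequence is a standard fact from the theory of $\baire$-bases; see \cite{banakh}.

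\begin{claim}
\label{boundedclaim}
If $\phi:\baire\to\gw$ is monotone and $h\in\baire$, then there is a number $k$ such that $\phi(h')\leq k$ for all $h'\supset h\rs k$.
\end{claim}

\begin{proof}
Otherwise choose $h_k\supset h\rs k$ with $\phi(h_k)>k$ for every $k$. The function $\phi$ cannot have a finite value at a common upper bound of the $h_k$.
\end{proof}

\begin{claim}
\label{schemeclaim}
There are hereditary families $I_s\subset I$ for $s\in\gw^{<\gw}$ such that
\begin{enumerate}
\item $I_\emptyset=I$, and $I_s$ is the increasing union of the families $I_{s\cat k}$ for $k\in\gw$;
\item if $x\in\baire$, $Y_0\subset Y_1\subset\dots$ and $Y_n\in I_{x\rs n}$ for all $n$, then $\bigcup_nY_n\in I$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $p:\baire\to I$ be a continuous surjection. The families $K_x=\{Y:\exists y\leq x\ Y\subset p(y)\}$ are compact and hereditary, they are monotone in $x$, and their union is $I$. Put $I_s=\bigcup\{K_x:s\subset x\}$. Item (1) is clear. In (2), choose $x_n\supset x\rs n$ with $Y_n\in K_{x_n}$, and let $y$ be an upper bound of the $x_n$. All sets $Y_n$ belong to the compact family $K_y$, and so does their limit.
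\end{proof}

Fix these families in the ground model $V$, let $U\subset Q_I$ be a generic filter, and work in $V[U]$. Since $|Q_I|\leq 2^{\aleph_0}$, the range of any $\gw$-sequence of ground model sets is covered by a ground model set of size at most continuum. Such a sequence can therefore be coded by a real, and so it belongs to $V$. The filter $U$ is an ultrafilter on $\gw$ disjoint from $I$, and it has two further properties.

\begin{itemize}
\item[(a)] If $A\in U$ and $f:I\rs A\to\gw$ is a monotone function in $V$, then $f$ is bounded on $I\rs B$ for some $B\subset A$ in $U$.
\item[(b)] If $A_n\in U$ for all $n$, then there is $A\in U$ such that $A\setminus A_n\in I$ for all $n$.
\end{itemize}

\noindent Item (a) holds by genericity, since $I$ is nowhere layered. For (b), the sequence is in $V$, and we take a condition $A\in U$ which forces all its terms into the generic filter.

\begin{definition}
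A \emph{gauge} is a monotone function $F:\baire\to I$ which belongs to $V$. A set is \emph{$F$-small} if it is contained in $F(h)$ for some $h$.
\end{definition}

Note that the $F$-small sets are closed under finite unions. The main point of the proof is that the ideal also contains many infinite unions of them.

\begin{claim}
\label{mainclaim}
For every gauge $F$ there are sets $A_0\supset A_1\supset\dots$ in $U$ with empty intersection and with the following property. If $X\subset\gw$ and all sets $X\setminus A_n$ are $F$-small, then $X\in I$.
\end{claim}

\begin{proof}
Call a triple $\tau=\langle s,G,A\rangle$ a \emph{state} if $s\in\gw^{<\gw}$, $G$ is a gauge, $A\in U$, and
\[
G(h)\cup Z\in I_s\quad\text{for all }h\in\baire\text{ and }Z\in I\rs A.
\]
Write $A(\tau)=A$. Say that $\tau$ \emph{holds} a set $Y$ if $Y$ is $G$-small; in that case $Y\in I_s$. The \emph{initial state} consists of the empty sequence, the gauge with constant value $\emptyset$, and the set $\gw$.

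We first assign to each state $\tau=\langle s,G,A\rangle$ countably many states, its \emph{successors}. Their first coordinates will be one-step extensions of $s$, and they will satisfy:
\begin{itemize}
\item[($*$)] if $\tau$ holds $Y$ and $Y'\subset A$ is $F$-small, then some successor of $\tau$ holds $Y\cup Y'$.
\end{itemize}
Consider the gauge $H(h)=G(h)\cup(F(h)\cap A)$. Since $\tau$ is a state, $H(h)\cup Z\in I_s$ for all $h$ and all $Z\in I\rs A$. Let $\phi_Z(h)$ be the least $k$ such that $H(h)\cup Z\in I_{s\cat k}$. This number is monotone in both $h$ and $Z$.

Fix $h$ for a moment. By Claim~\ref{boundedclaim}, for every $Z\in I\rs A$ there is a least number $k=f_h(Z)$ such that $\phi_Z(h')\leq k$ for all $h'\supset h\rs k$. All larger numbers have this property too. The function $f_h$ is monotone and belongs to $V$, so by (a) it is bounded on $I\rs B$ for some $B\in U$. It follows that every $h\in\baire$ has an initial segment $t$ which is \emph{good} in this sense: there is a set $B_t\in U$ such that
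\[
H(h')\cup Z\in I_{s\cat|t|}\quad\text{for all }h'\supset t\text{ and }Z\in I\rs B_t.
\]
For every good sequence $t$ choose one such set $B_t$. Let $G_t(h)=H(h')$, where $h'$ is obtained by overwriting the first $|t|$ values of $h$ with $t$. The successors of $\tau$ are the states $\langle s\cat|t|,G_t,B_t\rangle$ for good $t$. To verify ($*$), find $h$ with $Y\cup Y'\subset H(h)$ and a good sequence $t\subset h$. Then $G_t(h)=H(h)$.

Let $S$ be the closure of the initial state under successors. This set is countable. Choose sets $\gw=A_0\supset A_1\supset\dots$ in $U$ with empty intersection such that for each $\tau\in S$, the set $A(\tau)$ contains some $A_n$. We show that these sets work.

Suppose that all sets $X\setminus A_n$ are $F$-small. As in the usual analysis of the P-point game, we cut $X$ into pieces and distribute them between two runs. By induction build numbers $0=n_0<n_1<\dots$ and states $\tau_i\in S$ as follows, writing $X_i=X\cap A_{n_i}\setminus A_{n_{i+1}}$:
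\begin{itemize}
\item $\tau_0$ and $\tau_1$ are the initial state, and $\tau_{i+2}$ is a successor of $\tau_i$;
\item $A_{n_i}\subset A(\tau_i)$;
\item $\tau_i$ holds the set $Y_i=\bigcup\{X_l:l<i,\ l\equiv i\pmod 2\}$.
\end{itemize}
Given $n_i,\tau_i$ and $\tau_{i+1}$, first choose $n_{i+1}>n_i$ with $A_{n_{i+1}}\subset A(\tau_{i+1})$. Then $X_i$ is an $F$-small subset of $A(\tau_i)$, and ($*$) provides $\tau_{i+2}$. In the end, Claim~\ref{schemeclaim}(2) applied to the even states shows that $\bigcup_iX_{2i}\in I$. Applied to the odd states, it shows that $\bigcup_iX_{2i+1}\in I$. Thus $X\in I$.
\end{proof}

\begin{definition}
A set $D\subset\cantor$ is \emph{represented} if there are a set $A\in U$, a gauge $F$, and a continuous function $g:\cantor\to\cP(\gw)$ such that $A\cap g(x)$ is $F$-small for every $x\notin D$, and $A\setminus g(x)$ is $F$-small for every $x\in D$. We call this $F$-small set the \emph{error} at $x$.
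\end{definition}

\begin{claim}
Every Borel set is represented.
\end{claim}

\begin{proof}
A clopen set is represented with empty errors by a function taking the values $\emptyset$ and $\gw$. By the monotone class theorem, it is enough to show that if sets $D_n$ are represented and converge pointwise to $D$, then $D$ is represented. Let $C_n,F_n,g_n$ represent $D_n$. The sequence of these witnesses belongs to $V$.

By splitting the coordinates, view each $h\in\baire$ as a number $h(0)$ together with a sequence $\langle h^n:n\in\gw\rangle$ of elements of $\baire$. Apply Claim~\ref{mainclaim} to the gauge $F(h)=\bigcup_{n\leq h(0)}F_n(h^n)$ to obtain sets $A_n$. The conclusion of that claim persists when these sets are shrunk, so we may assume that $A_n\subset C_n$. By (b), find $A\subset A_0$ in $U$ with $A\setminus A_n\in I$ for all $n$. The sets $B_n=A\cap A_n\setminus A_{n+1}$ belong to $I$ and partition $A$. Define
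\[
g(x)=\bigcup_n\bigl(g_n(x)\cap B_n\bigr),\qquad
F'(h)=\bigcup_{n<h(0)}B_n\ \cup\ \bigcup_n\bigl(F_n(h^n)\cap B_n\bigr).
\]
The function $g$ is continuous, and $F'$ is monotone and belongs to $V$. The set $X=\bigcup_n(F_n(h^n)\cap B_n)$ is in $I$, because for every $m$ the set $X\setminus A_m$ is contained in the $F$-small set $\bigcup_{n<m}F_n(h^n)$. So $F'$ is a gauge.

Given $x\in\cantor$, choose $h(0)$ so that $x\in D_n\leftrightarrow x\in D$ for all $n\geq h(0)$. Choose $h^n$ so that $F_n(h^n)$ contains the error of the $n$-th representation at $x$. Then $F'(h)$ contains the error of $A,g$ at $x$, as required.
\end{proof}

If $A,F,g$ represent $D$, then $x\in D\leftrightarrow A\cap g(x)\notin I$, since $A$ is positive. The models $V$ and $V[U]$ have the same reals, and so the same Borel sets and continuous functions. As the Borel hierarchy does not collapse, Proposition~\ref{hardproposition} and Theorem~\ref{boreltheorem} follow.

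\section{Proof of Theorem~\ref{analytictheorem}}

The ideal will live on the set $\Omega=\mathbb Q\cap[0,1]$, with a fixed recursive one-to-one enumeration $\langle q_n:n\in\gw\rangle$. Call a set $Y\subset\Omega$ \emph{thin} if it has finitely many accumulation points in $[0,1]$, and \emph{thick} otherwise. We will define many operations on $\cP(\Omega)$, and a set will be in the ideal if all of them send it to thin sets. Some of the operations are named by accumulation points produced by earlier ones. This will make the ideal analytic.

The basic operations come from Sierpi\'nski's graph on $\Omega$, in which $q_m$ and $q_n$ for $m<n$ are adjacent if $q_m>q_n$. A \emph{copy} of a graph is an induced subgraph isomorphic to it. A finite graph is a \emph{permutation graph} if there are two linear orders on its vertices which disagree exactly on the edges. A \emph{module} is a set of vertices such that every outside vertex is adjacent to all or none of its elements. A graph is \emph{prime} if every module has at most one element or is the whole graph. If a graph is partitioned into modules, then a copy of a prime graph in it either lies in one piece or meets each piece at most once. Antichains of the following kind are folklore.

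\begin{claim}
There are prime permutation graphs $T_n$ for $n\in\gw$, neither complete nor edgeless, none of which contains a copy of another.
\end{claim}

\begin{proof}
Let $T_n$ be the path $v_0,\dots,v_{n+6}$ with one extra leaf attached to $v_2$ and another to $v_{n+4}$. This tree has exactly two vertices of degree three, at distance $n+2$. So it has no copy in $T_m$ for $m\neq n$.

Suppose that $M$ is a module with at least two elements which is not the whole tree. Some outside vertex is adjacent to all elements of $M$. Since there are no cycles, $M$ then consists of leaves with a common neighbor. There are no two such leaves, so $T_n$ is prime.

Starting from the natural order of the path, obtain one order by switching all pairs $v_{2k},v_{2k+1}$, and another by switching all pairs $v_{2k+1},v_{2k+2}$. They disagree exactly on the edges of the path. For each $k$, the set $\{v_l:l<k\}$ is an initial segment of one of the orders, and $\{v_l:l\leq k\}$ is an initial segment of the other. Insert the leaf attached to $v_k$ right after these segments. The two orders then disagree on this leaf and $v_k$, and on no other new pair.
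\end{proof}

Reindex these graphs recursively as $T_i$ for $i\in\Omega\cup\{*\}$. Let $T_i^k$, for $k\geq 1$, be the $k$-th lexicographic power of $T_i$; thus $T_i^{k+l}$ arises by replacing each vertex of $T_i^k$ with a module which is a copy of $T_i^l$. Lexicographic orders show that these are permutation graphs. By primeness and induction on $k$, $T_i^k$ contains no copy of $T_j$ for $j\neq i$.

If the vertices of $T_i^{2k}$ are split into two parts, one part contains a copy of $T_i^k$: either the first part contains one of the modules, or the second part meets them all. Therefore the family
\[
J_i=\{Y\subset\Omega:\text{for some }k,\ Y\text{ contains no copy of }T_i^k\}
\]
is closed under finite unions. It is also hereditary and contains the finite sets.

\begin{definition}
For $Y\subset\Omega$ let $\partial Y$ be the set of pairs $\langle z,i\rangle\in[0,1]\times(\Omega\cup\{*\})$ such that $Y\cap O\notin J_i$ for every neighborhood $O$ of $z$. Put
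\[
\Phi(Y)=\{i\in\Omega:Y\notin J_i\},\qquad\Lambda(Y)=\{z\in[0,1]:\langle z,*\rangle\in\partial Y\}.
\]
\end{definition}

The operations $\partial,\Phi,\Lambda$ preserve finite unions and send finite sets to the empty set. If $\langle z,i\rangle\in\partial Y$, then $z$ is an accumulation point of $Y$. By compactness, $Y\notin J_i$ if and only if $\langle z,i\rangle\in\partial Y$ for some $z$.

\begin{claim}
\label{gadgetclaim}
Let $Y\subset\Omega$.
\begin{enumerate}
\item If $Y$ is thick then $\Phi(Y)=\Omega$. Also, $\Lambda(\Omega)=[0,1]$.
\item If $S\subset\Lambda(Y)$ is finite, then there are subsets $C_i$ for $i\in\Phi(Y)$ and $L_z$ for $z\in S$ of the set $Y$ with the following property. For all $E\subset\Phi(Y)$ and $S'\subset S$, the set $Y'=\bigcup_{i\in E}C_i\cup\bigcup_{z\in S'}L_z$ is thin, $\Phi(Y')=E$, and $\Lambda(Y')=S'$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that an open set $O$ contains infinitely many accumulation points of $Y$. Then $Y\cap O$ contains a copy of every permutation graph. To see this, assign to the vertices disjoint intervals in $O$, arranged in the first order, each containing infinitely many points of $Y$. Then go through the vertices in the second order, picking points of $Y$ with increasing indices from their intervals. Consequently,
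\begin{itemize}
\item[($\dagger$)] if every neighborhood of $z$ contains infinitely many accumulation points of $Y$, then $\langle z,i\rangle\in\partial Y$ for all $i$.
\end{itemize}
This proves (1).

For (2), first fix a point $z$ and enumerate the pairs $i,k$ such that $\langle z,i\rangle\in\partial Y$ and $k\geq 1$. For the $m$-th pair choose a copy $P_m\subset Y\setminus\{z\}$ of $T_i^k$ within distance $2^{-m}$ of $z$. Do it so that the points of $P_m$ are closer to $z$ and have larger indices than all points of the earlier blocks $P_l$. Let $Y_{z,i}$ be the union of the blocks chosen for $i$.

Consider any set $E$ of indices $i$ with $\langle z,i\rangle\in\partial Y$, and let $W=\bigcup_{i\in E}Y_{z,i}$. The set $W$ has no accumulation point other than $z$, and $\{z\}\times E\subset\partial W$. Now let $j\notin E$. Points from different blocks are never adjacent if both are to the left of $z$, and always adjacent if both are to the right. So a copy of $T_j$ in $W$ on one side of $z$ would be contained in one block, or be edgeless, or be complete. All three are impossible. Thus $W$ is a union of two sets in $J_j$, and $\partial W=\{z\}\times E$.

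Finally, for $i\in\Phi(Y)$ choose $z_i$ with $\langle z_i,i\rangle\in\partial Y$, using only finitely many points altogether. This is automatic if $Y$ is thin, and if $Y$ is thick then one point suffices by ($\dagger$). Put $C_i=Y_{z_i,i}$ and $L_z=Y_{z,*}$. Each set $Y'$ is a finite union of sets $W$ as in the previous paragraph, and (2) follows.
\end{proof}

We now iterate the two operations along well-founded trees.

\begin{definition}
\emph{Terms} are the formal expressions generated by the following rules.
\begin{itemize}
\item $0$ is a term.
\item If $u$ is a term, so is $u^+$.
\item If $r\in\cantor$ and $u_j$ is a term for each $j\in\Omega$, then $\langle r,u_j:j\in\Omega\rangle$ is a term, called a \emph{limit} term.
\end{itemize}
Write $u\lhd w$ if $u$ is a proper subterm of $w$, and $u\unlhd w$ if $u\lhd w$ or $u=w$. For a term $v\neq 0$ and $j\in\Omega$, the \emph{source} of the pair $\langle v,j\rangle$ is $u$ if $v=u^+$, and it is $u_j$ if $v=\langle r,u_j:j\in\Omega\rangle$.
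\end{definition}

The relation $\lhd$ is well-founded. Every term has countably many subterms, and $0$ is one of them. A term is a well-founded tree with labeled nodes, and we identify it with its code in $\cantor$ under a standard one-to-one coding. The set of terms is then $\Pi^1_1$. The subterms of $u$, as well as the term $u^+$, are recursive in $u$. For a limit term $w$ let $z(w,q_n)\in[0,1]$ be the point of the middle-thirds Cantor set with the address $0^n1\cat w$. The map $z$ is one-to-one, and $w$ is recursive in $z(w,j)$.

\begin{definition}
For $X\subset\Omega$ define sets $X^u\subset\Omega$ by recursion on terms:
\[
X^0=X,\qquad X^{u^+}=\Phi(X^u),\qquad X^w=\{j\in\Omega:z(w,j)\in\Lambda(X^{u_j})\}
\]
for $w=\langle r,u_j:j\in\Omega\rangle$. Let $I$ be the family of all sets $X\subset\Omega$ such that $X^u$ is thin for every term $u$.
\end{definition}

By induction, each operation $X\mapsto X^u$ preserves finite unions, and so it is monotone. Moreover,
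\begin{equation}
\label{sourceequation}
\text{if $j\in X^v$ and $u$ is the source of $\langle v,j\rangle$, then $X^u$ is infinite.}
\end{equation}
It follows that $I$ contains the finite sets. It does not contain $\Omega$, so it is an ideal.

\begin{claim}
\label{definabilityclaim}
The ideal $I$ is analytic. If $X\in I$, then $X^u\neq\emptyset$ for only countably many terms $u$.
\end{claim}

\begin{proof}
For a term $w$, the assignment of the sets $X^u$ to the nodes of the tree $w$ is the unique solution of a condition arithmetic in $w$ and $X$. Thickness is an arithmetic property too. Thus $X^w\in\Delta^1_1(w,X)$, and the relation ``$w$ is a term and $X^w$ is thick'' is $\Pi^1_1$.

Suppose that $X^u$ is thin for every term $u\in\Delta^1_1(X)$. We show by induction that every term $v$ with $X^v\neq\emptyset$ is in $\Delta^1_1(X)$. This is clear for $v=0$. Otherwise, pick $j\in X^v$ and let $u$ be the source of $\langle v,j\rangle$. By (\ref{sourceequation}) and the induction hypothesis, $u\in\Delta^1_1(X)$. If $v=u^+$, we are done. If $v$ is a limit term, then $z(v,j)$ is an accumulation point of the thin set $X^u\in\Delta^1_1(X)$. Each of the finitely many accumulation points of a thin set is arithmetic in that set. So $z(v,j)$ and $v$ are in $\Delta^1_1(X)$.

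This proves the second sentence. It also shows that $X\notin I$ if and only if there is a term $u\in\Delta^1_1(X)$ such that $X^u$ is thick. By Kleene's theorem \cite[4D.3]{moschovakis}, the class $\Pi^1_1$ is closed under the quantifier $\exists u\in\Delta^1_1(X)$. So the complement of $I$ is $\Pi^1_1$.
\end{proof}

The rest of the proof depends on shrinking a set so as to control its values at all terms at once.

\begin{definition}
Let $w$ be a term. A set $X$ is \emph{$w$-pure} if for every $u\lhd w$,
\begin{itemize}
\item $X^u$ is thin;
\item whenever $j\in X^v$ and the source of $\langle v,j\rangle$ is $u$, then $v\unlhd w$.
\end{itemize}
\end{definition}

\noindent An induction on $v$ using (\ref{sourceequation}) shows that
\begin{equation}
\label{pureequation}
\text{if $X$ is $w$-pure and $X^v\neq\emptyset$, then $v\lhd w$ or $w\unlhd v$.}
\end{equation}

For a term $u$ write $u(0)=u$ and $u(n+1)=u(n)^+$. For $r\in\cantor$ let $u[r]$ be the limit term $\langle r,u_j:j\in\Omega\rangle$ with $u_{q_n}=u(n+1)$. Call $u$ \emph{critical} for a set $A$ if $A^u$ is thick and $A^t$ is thin for all $t\lhd u$. Every positive set has a critical term.

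\begin{claim}
\label{pureclaim}
Suppose that $u$ is critical for $A$, and that $w=u^+$ or $w=u[r]$ for some $r$. Then for every $Y\subset\Omega$ there is a $w$-pure set $B\subset A$ with $B^w=Y$.
\end{claim}

\begin{proof}
By Claim~\ref{gadgetclaim}(1), $A^{u(n)}=\Omega$ for all $n\geq 1$, and $A^w=\Omega$. Let $P$ be the set of all pairs $\langle v,j\rangle$ with $v\unlhd w$ and $j\in A^v$. For $t\lhd w$ put
\[
S_t=\{z(v,j):\langle v,j\rangle\in P,\ v\text{ is a limit term, and the source of }\langle v,j\rangle\text{ is }t\}.
\]
This is a subset of $\Lambda(A^t)$, and it is finite. Indeed, if $t\lhd u$ then $A^t$ is thin. Otherwise $t=u(n)$ for some $n$. Then the only possible limit term $v$ in the definition of $S_t$ is $w$, and $t$ is the source of at most one pair $\langle w,j\rangle$.

Apply Claim~\ref{gadgetclaim}(2) to $A^t$ and $S_t$ for each $t\lhd w$. For a pair $\langle v,j\rangle\in P$ with source $t$, let $R(v,j)\subset A^t$ be the resulting set $C_j$ if $v=t^+$, and the resulting set $L_{z(v,j)}$ if $v$ is a limit term. Let $Z\subset P$ be the smallest set which contains $\{w\}\times Y$, and which with each pair $\langle v,j\rangle$ with source $t$ contains $\{t\}\times R(v,j)$. For any term $v$ write $Z_v=\{j:\langle v,j\rangle\in Z\}$.

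Then $Z_w=Y$. For $t\lhd w$, the set $Z_t$ is the union of the sets $R(v,j)$ over the pairs $\langle v,j\rangle\in Z$ with source $t$. By the choice of these sets, $Z_t$ is thin, $\Phi(Z_t)=Z_{t^+}$, and
\[
\Lambda(Z_t)=\{z(v,j):\langle v,j\rangle\in Z,\ v\text{ is a limit term, and the source of }\langle v,j\rangle\text{ is }t\}.
\]
Put $B=Z_0\subset A$. By induction on $v\unlhd w$, these equalities give $B^v=Z_v$. They also show that if $j\in B^v$ for any term $v$ and the source of $\langle v,j\rangle$ is some $t\lhd w$, then $\langle v,j\rangle\in Z$ and so $v\unlhd w$. Thus $B$ is $w$-pure and $B^w=Y$.
\end{proof}

\begin{claim}
The algebra $\cP(\Omega)/I$ is countably saturated.
\end{claim}

\begin{proof}
We verify item (2) of Claim~\ref{saturationclaim}. Let $A_j$ for $j\in\Omega$ be positive sets. For each $j$ choose a critical term $t_j$ for $A_j$, and put $u_j=t_j^+$. Let $w=\langle r,u_j:j\in\Omega\rangle$ for an arbitrary $r$. By Claim~\ref{gadgetclaim} applied to $\Omega$, there are thin sets $Y_j$ with $\Phi(Y_j)=\emptyset$ and $\Lambda(Y_j)=\{z(w,j)\}$. By Claim~\ref{pureclaim}, there are $u_j$-pure sets $B_j\subset A_j$ with $(B_j)^{u_j}=Y_j$. Then $j\in(B_j)^w$ for every $j$. So $(\bigcup_jB_j)^w=\Omega$, and the union is positive.

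It remains to show that $B_j\in I$. We prove by induction on $v$ that if $i\in(B_j)^v$, then $v\unlhd u_j$ or $\langle v,i\rangle=\langle w,j\rangle$. This is clear for $v=0$. Otherwise, let $t$ be the source of $\langle v,i\rangle$. The set $(B_j)^t$ is infinite, so $t\unlhd u_j$ by the induction hypothesis. If $t\lhd u_j$, then $v\unlhd u_j$ by purity. If $t=u_j$, then $\langle v,i\rangle=\langle w,j\rangle$ by the choice of $Y_j$.

Thus each set $(B_j)^v$ is thin: by purity if $v\lhd u_j$, by the choice of $Y_j$ if $v=u_j$, and because it has at most one element in all other cases.
\end{proof}

\begin{claim}
The ideal $I$ is nowhere layered.
\end{claim}

\begin{proof}
Suppose that $A$ is positive and $f$ is a layering of $I\rs A$. By induction build terms $0\lhd w_0\lhd w_1\lhd\dots$, sets $A\supset A_0\supset A_1\supset\dots$, and sets $B_k\in I\rs A_k$ so that
\begin{enumerate}
\item $A_k$ is $w_k$-pure and $(A_k)^{w_k}=\Omega$;
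\item $f(B_k)\geq k$;
\item $(B_k)^v=\emptyset$ whenever $w_{k+1}\unlhd v$.
\end{enumerate}
Claim~\ref{pureclaim} provides $w_0$ and $A_0$. Suppose that $w_k$ and $A_k$ are given. The set $A_k$ is positive, so $B_k$ can be chosen. By Claim~\ref{definabilityclaim}, the terms $v$ with $(B_k)^v\neq\emptyset$ have only countably many subterms altogether. Choose $r$ so that $w_{k+1}=w_k[r]$ is not among them. By (1), $w_k$ is critical for $A_k$, and Claim~\ref{pureclaim} provides $A_{k+1}$.

Let $B=\bigcup_kB_k$. We will show that $B\in I$, which is impossible by (2) and the monotonicity of $f$. For every term $v$ and every $k$ we have
\begin{equation}
\label{coverequation}
B^v\subset(A_k)^v\cup\bigcup_{l<k}(B_l)^v.
\end{equation}
Call a term $v$ \emph{high} if $w_k\unlhd v$ for all $k$. If $v$ is not high, choose $k$ for which $w_k\unlhd v$ fails. By (\ref{pureequation}), either $(A_k)^v$ is empty or $v\lhd w_k$. In both cases $(A_k)^v$ is thin, and so $B^v$ is thin by (\ref{coverequation}).

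We finish by showing that $B^v=\emptyset$ for all high terms $v$. Let $v$ be a $\lhd$-minimal counterexample. Pick $j\in B^v$, and let $u$ be the source of $\langle v,j\rangle$. Since $B^u\neq\emptyset$, the term $u$ is not high. Choose $k$ for which $w_k\unlhd u$ fails. By (3) and (\ref{coverequation}), $j\in(A_k)^v$. So $(A_k)^u\neq\emptyset$, and $u\lhd w_k$ by (\ref{pureequation}). The purity of $A_k$ now gives $v\unlhd w_k$. This contradicts $w_k\lhd w_{k+1}\unlhd v$.
\end{proof}

This proves Theorem~\ref{analytictheorem}. By Proposition~\ref{hardproposition}, no positive restriction of this ideal is Borel.

\section{Open questions}

Theorem~\ref{analytictheorem} shows that items (3) and (4) of Theorem~\ref{boreltheorem} are not equivalent for analytic ideals. It leaves the other equivalences open. Also, the proof in Section 3 gives no bound on the complexity of the layerings.

\begin{question}
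Suppose that $I$ is analytic and $Q_I$ adds no reals. Must $\cP(A)/I$ be countably saturated for some positive set $A$?
\end{question}

\begin{question}
Suppose that $I$ is Borel and $Q_I$ adds no reals. Is there a positive set $A$ such that $I\rs A$ has a Borel layering?
\end{question}

\begin{question}
Suppose that $I$ is Borel and $Q_I$ adds no reals. Must the generic ultrafilter have a P-point below it in the Rudin--Keisler order?
\end{question}

\end{document}
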